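\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Mbar}{\overline{M}}

\title{Rational curves on wonderful compactifications\\ by division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

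\section*{Résumé en français}

Soit $X$ la compactification magnifique d'un groupe semi-simple adjoint $G$. On donne une preuve courte de l'irréductibilité de l'espace des courbes rationnelles de classe donnée qui rencontrent $G$. Une courbe paramétrée générale est déterminée par sa valeur à l'infini et par des polynômes obtenus par division euclidienne. Le nombre de ces paramètres est exactement la dimension attendue. On redémontre aussi les résultats de réductibilité d'Arsen Shebzukhov.

\section{Introduction}

\subsection{Motivation}

The first thing to ask about a space of rational curves is what its irreducible components are. On a flag variety there is one for each effective class. Arsen Shebzukhov showed in his thesis \cite{She} that on the wonderful compactification of a group there are usually several, but that only one of them contains irreducible curves meeting the group. We give a short and direct proof of this last statement, Theorem~\ref{C} below. We also prove the two reducibility results of the thesis, Theorems~\ref{A} and~\ref{B}.

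\subsection{Wonderful varieties and rational curves}

The ground field is $\CC$, and parameter spaces carry their reduced structure. A smooth projective variety $X$ with an action of a connected reductive group is \emph{wonderful} if it has an open orbit whose complement is a union of smooth prime divisors $X_1,\dots,X_l$ with normal crossings, and the orbit closures are exactly the partial intersections of these \emph{boundary divisors}. Corrado De Concini and Claudio Procesi \cite{DP} constructed such a compactification for every adjoint symmetric space. This includes a semisimple adjoint group $G$, on which $G\times G$ acts by left and right multiplication.

Let $N_1(X)$ be the group of $1$-cycles up to numerical equivalence, and write $\langle\ ,\ \rangle$ for its pairing with divisors. A class is \emph{effective} if it is a sum of classes of irreducible curves. As in the introduction of \cite{She}, it is \emph{movable} if it is nonnegative on all effective divisors. Let $\Mbar_{0,n}(X,\eta)$ be the coarse space of $n$-pointed genus zero stable maps of class $\eta$. The maps with source $\PP^1$ whose image meets the open orbit form an open subset $M^\circ_{0,0}(X,\eta)\subset\Mbar_{0,0}(X,\eta)$. We always take $\eta\neq0$, since an unpointed stable map of genus zero is nonconstant.

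The following two theorems are the closest earlier results. Neither is used below. The first is due to Jesper Funch Thomsen and, independently, to Bumsig Kim and Rahul Pandharipande. The second is due to Qile Chen and Yi Zhu.

\begin{theorem*}[\cite{Tho,KP}]
If $X$ is a flag variety and $\eta$ is effective, then $\Mbar_{0,n}(X,\eta)$ is irreducible.
\end{theorem*}

\begin{theorem*}[{\cite[Theorem 1.1]{CZ}}]
Let $X$ be a wonderful variety whose colors are all of type \textup{(b)}, for instance a group compactification. The coarse space of genus zero stable log maps to $X$ with given class and contact orders is either empty, or irreducible and unirational.
\end{theorem*}

\subsection{Principal parts}

A rational function that is finite at $\infty$ is determined by its value there and by its principal parts. The same holds for a rational map $f$ from $\PP^1$ to an affine group $G$. Its principal part is the coset $f\,G(A)$, where $A$ is the ring of rational functions regular at the poles of $f$.

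This way of describing rational curves is well known. Charles Boyer, Jacques Hurtubise and James Milgram \cite{BHM}, following Jens Gravesen \cite{Gra}, used it to prove stability theorems in large degree for varieties on which a solvable group has a free dense orbit. For reductive $G$ the coset is a Hecke modification of the trivial bundle. Michael Lennox Wong \cite{Won} related such modifications to the wonderful compactification, and Chris Elliott and Vasily Pestun \cite{EP} studied $G$-valued rational functions with prescribed singularities. Our representative of the coset is the analogue for $G$ of the Hermite normal form. At a single pole it gives the usual coordinates on a Schubert cell of the affine Grassmannian.

What we add is the observation that this normal form, written at all the poles at once, has exactly $\langle -K_X,\eta\rangle$ coefficients, and that this count alone forces irreducibility.

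\subsection{Reducibility of the moduli space}

\begin{mainthm}\label{A}
Let $X$ be a wonderful variety and $\eta$ a class with $M^\circ_{0,0}(X,\eta)\neq\emptyset$. If $\eta=\eta_1+\eta_2$ with $\eta_1,\eta_2$ nonzero and effective, and $\langle D,\eta_2\rangle\le-2$ for some boundary divisor $D$, then $\Mbar_{0,0}(X,\eta)$ is reducible.
\end{mainthm}

\begin{mainthm}\label{B}
If $X$ is the wonderful compactification of a simple adjoint group of rank at least $3$ and $\eta\neq0$ is movable, then $\Mbar_{0,0}(X,\eta)$ is reducible.
\end{mainthm}

In \cite{She}, Theorem~\ref{A} is stated for symmetric $X$. We keep Shebzukhov's idea, which is to exhibit a family of reducible curves of at least the expected dimension. The count becomes shorter because we confine only one of the two pieces, and only to the divisor $D$.

\subsection{Irreducibility of the special component}

\begin{mainthm}\label{C}
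If $X$ is the wonderful compactification of a semisimple adjoint group $G$ and $\eta\neq0$ is movable, then $M^\circ_{0,0}(X,\eta)$ is nonempty and irreducible. Moreover, the variety of morphisms $\PP^1\to X$ of class $\eta$ that meet $G$ is rational.
\end{mainthm}

The first assertion is Theorem~C of \cite{She}. The proof there degenerates a curve into smaller and smaller orbit closures. At each step it computes the class of the limit from the colors and checks that the limit is unobstructed, and it ends with Thomsen's theorem. Irreducibility also follows from the earlier theorem of Chen and Zhu, since a general curve meets the boundary transversally. They degenerate the curve to a comb and show that the comb has a unique logarithmic lift. They treat nonemptiness in \cite{CZ2}.

Our proof of irreducibility, in Section~\ref{sec:irr}, does not degenerate the curve and does not rest on another irreducibility theorem. It uses the standard affine chart of $X$, the formula for $K_X$, and the usual lower bound for the dimension of a space of morphisms. The rationality statement shows that the closure of $M^\circ_{0,0}(X,\eta)$ is unirational, as in \cite{CZ}.

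\section{Wonderful group compactifications}\label{sec:group}

Let $G$ be semisimple and adjoint of rank $l$, and let $X$ be its wonderful compactification. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$. Let $\alpha_1,\dots,\alpha_l$ be the simple roots and $\omega_1,\dots,\omega_l$ the fundamental weights. Let $\beta_1,\dots,\beta_N$ be all the positive roots, listed by nondecreasing height.

\subsection{Local structure}

Since $G$ is adjoint, the simple roots identify $T$ with $(\CC^*)^l\subset\Aff^l$.

\begin{proposition}[{\cite{DP}, \cite[Section 6.1]{BK}}]\label{chart}
The product map $U\times T\times U^-\to G$ extends to an isomorphism of $U\times\Aff^l\times U^-$ onto an open subset $V\subset X$. This subset meets every $G\times G$-orbit, and $X_i\cap V$ is defined by the $i$-th coordinate of $\Aff^l$.
\end{proposition}

\subsection{Curves and divisors}

The closed orbit $Y=X_1\cap\dots\cap X_l$ is isomorphic to $G/B\times G/B$. Put $F=\{\mathrm{pt}\}\times G/B\subset Y$. Identify $\Pic(F)$ with the weight lattice, so that $\lambda$ has degree $\langle\lambda,\alpha_j^\vee\rangle$ on the $j$-th Schubert curve.

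\begin{proposition}[{\cite[Section 6.1]{BK}}]\label{pic}
The restriction $\Pic(X)\to\Pic(F)$ is an isomorphism. Under it, dominant weights correspond to globally generated line bundles on $X$, and
\[
  X_i=\alpha_i,\qquad -K_X=\sum_{i=1}^l\alpha_i+\sum_{k=1}^N\beta_k .
\]
\end{proposition}

Thus $N_1(X)$ is the coroot lattice, and $\alpha_j^\vee$ is the class of a Schubert curve of $F$. A movable class $\eta=\sum c_i\alpha_i^\vee$ satisfies
\begin{equation}\label{movable}
  c_i=\langle\omega_i,\eta\rangle\ge0\quad\text{and}\quad\langle\alpha_i,\eta\rangle\ge0\qquad\text{for all }i.
\end{equation}

\section{Moduli spaces of rational curves on a wonderful variety}

\subsection{Morphisms and stable maps}

Let $Z$ be a smooth projective variety and $\eta\in N_1(Z)$. The morphisms $\PP^1\to Z$ of class $\eta$ form a quasi-projective scheme $\Hom_\eta(\PP^1,Z)$. Such a morphism $f$ is \emph{free} if $f^*T_Z$ is globally generated. Put
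\[
  e(Z,\eta)=\dim Z-\langle K_Z,\eta\rangle .
\]
We need the following standard facts.

\begin{proposition}[{\cite[II.1.7 and II.3.5.4]{Kol}}]\label{hom}
\leavevmode
\begin{enumerate}
\item[\textup{(1)}] Every irreducible component of $\Hom_\eta(\PP^1,Z)$ has dimension at least $e(Z,\eta)$.
\item[\textup{(2)}] If $f$ is free, then $\Hom_\eta(\PP^1,Z)$ is smooth of dimension $e(Z,\eta)$ at $f$, and the evaluation map $\PP^1\times\Hom_\eta(\PP^1,Z)\to Z$ is smooth along $\PP^1\times\{f\}$.
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Section 5.2 and Theorem 3]{FP}, \cite[Lemma 4.2]{HRS}}]\label{stable}
\leavevmode
\begin{enumerate}
\item[\textup{(1)}] Every irreducible component of $\Mbar_{0,n}(Z,\eta)$ has dimension at least $e(Z,\eta)+n-3$.
\item[\textup{(2)}] If $Z$ is a flag variety, every genus zero stable map to $Z$ is a limit of maps with source $\PP^1$.
\end{enumerate}
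\end{proposition}

The next lemma rests on an argument of André Hirschowitz \cite{Hir}. It applies to flag varieties and to the boundary divisors of a wonderful variety, as these are wonderful too.

\begin{lemma}\label{bouquet}
Let $Z$ be a wonderful variety, $B$ a Borel subgroup of the acting group, and $z$ the $B$-fixed point of the closed orbit. For every effective $\eta\neq0$, some stable map in $\Mbar_{0,1}(Z,\eta)$ sends its marked point to $z$.
\end{lemma}

\begin{proof}
The orbit of a $B$-fixed point under the whole group is complete, so $z$ is the only $B$-fixed point of $Z$. Take an effective cycle of class $\eta$, and apply Borel's fixed point theorem to the closure of its $B$-orbit in the Chow variety. Since $B$ is connected, we get $\eta=[C_1]+\dots+[C_s]$ with $B$-stable irreducible curves $C_j$, not necessarily distinct. Each $C_j$ contains $z$, again by Borel's theorem. It is not fixed pointwise, so it has a dense $B$-orbit and is rational.

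On the normalization of each $C_j$ choose a point over $z$. If $s=1$, mark this point. If $s\ge2$, attach the normalizations at these points to a contracted $\PP^1$ that carries the marked point.
\end{proof}

As in \cite{She}, we obtain curves meeting $G$ from curves in the closed orbit.

\begin{lemma}\label{nonempty}
Let $X$ be as in Section~\ref{sec:group} and let $\eta\neq0$ be movable. Then $M^\circ_{0,0}(X,\eta)\neq\emptyset$.
\end{lemma}

\begin{proof}
By \eqref{movable}, $\eta$ is an effective class on $F$. Lemma~\ref{bouquet} and Proposition~\ref{stable}(2) give a morphism $f\colon\PP^1\to F\subset Y$ of class $\eta$. In the normal bundle sequence
\[
  0\to f^*T_Y\to f^*T_X\to\bigoplus_{i=1}^l\mathcal O_{\PP^1}(\langle\alpha_i,\eta\rangle)\to0
\]
both ends are sums of line bundles of nonnegative degree, by the homogeneity of $Y$ and by \eqref{movable}. So $f$ is free in $X$. By Proposition~\ref{hom}(2) the morphisms of class $\eta$ cover a dense subset of $X$, and one of them meets $G$.
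\end{proof}

\subsection{Reducibility of the moduli space}

\begin{proof}[Proof of Theorem~\ref{A}]
If $f\colon\PP^1\to X$ meets the open orbit, the vector fields of the action generate $f^*T_X$ at a general point. This bundle then has no summand of negative degree, so $f$ is free. Hence the nonempty open set $M^\circ_{0,0}(X,\eta)$ has dimension $e(X,\eta)-3$. It suffices to show that its complement has at least this dimension.

Write $\eta_2$ as a sum of irreducible curves, and transfer to $\eta_1$ those that are not contained in $D$. They have nonnegative degree on $D$, so the hypotheses still hold. Now $\eta_2$ is the image of a nonzero effective class $\delta\in N_1(D)$. By adjunction,
\[
  e(D,\delta)=e(X,\eta_2)-1-\langle D,\eta_2\rangle\ \ge\ e(X,\eta_2)+1 .
\]
The fiber product $W=\Mbar_{0,1}(X,\eta_1)\times_X\Mbar_{0,1}(D,\delta)$ is nonempty by Lemma~\ref{bouquet}, because $X$ and $D$ have the same closed orbit. It is locally defined in the product by $\dim X$ equations. So Proposition~\ref{stable}(1) gives
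\[
  \dim W\ \ge\ \bigl(e(X,\eta_1)-2\bigr)+\bigl(e(D,\delta)-2\bigr)-\dim X\ \ge\ e(X,\eta)-3 .
\]
Gluing the two marked points maps $W$ to the complement of $M^\circ_{0,0}(X,\eta)$ in $\Mbar_{0,0}(X,\eta)$. The fibers are finite, since a curve has finitely many nodes. So the complement has dimension at least $e(X,\eta)-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Write $\eta=\sum c_i\alpha_i^\vee$. If $c_i=0$, then \eqref{movable} forces $c_j=0$ for every neighbor $j$ of $i$ in the Dynkin diagram. The diagram is connected and $\eta\ne0$, so all $c_i\ge1$. Since the rank is at least $3$, some vertex $i$ has two neighbors $j$ and $k$. The classes $\eta_2=\alpha_j^\vee+\alpha_k^\vee$ and $\eta_1=\eta-\eta_2$ are nonzero and effective, and $\langle X_i,\eta_2\rangle\le-2$. Now apply Lemma~\ref{nonempty} and Theorem~\ref{A}.
\end{proof}

\subsection{Irreducibility of the special component}\label{sec:irr}

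Let $G$ and $X$ be as in Section~\ref{sec:group}, and let $\eta\neq0$ be movable. Let $t$ be the coordinate on $\PP^1$.

\begin{notation}
Let $H\subset\Hom_\eta(\PP^1,X)$ be the open set of morphisms that meet $G$. We view $f\in H$ as an element of the group $G(\CC(t))$. Its \emph{poles} are the finitely many points that it sends to the boundary. Let $H'\subset H$ be the open subset defined by $f(\infty)\in G$ and $f(\PP^1)\subset G\cup V$. In other words, $\infty$ is not a pole, and every pole is sent into the chart $V$.
\end{notation}

\begin{lemma}\label{dense}
The set $H'$ is dense in $H$.
\end{lemma}

\begin{proof}
Let $f\in H$. Since $V$ meets every orbit, a general $G\times G$-translate of $f$ sends all the poles into $V$. After a reparametrization, $\infty$ is not a pole. So $H'$ meets every orbit of the connected group $G\times G\times\mathrm{Aut}(\PP^1)$ in $H$, and therefore every irreducible component.
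\end{proof}

\begin{notation}
For $f\in H'$, let $A\subset\CC(t)$ be the ring of functions regular at the poles of $f$. Let $q_i\in\CC[t]$ be the monic polynomial whose divisor of zeros is $f^*X_i$, and put
\[
  \tau=(q_1,\dots,q_l)\in T(\CC(t)),\qquad Q_k=\beta_k(\tau).
\]
Each $Q_k$ is a product of powers of the $q_i$. So it is a monic polynomial, and
\[
  \deg q_i=\langle\alpha_i,\eta\rangle,\qquad \deg Q_k=\langle\beta_k,\eta\rangle .
\]
Fix a parametrization $y_k\colon\Ga\to U$ of the root subgroup of $\beta_k$, so that $\tau\,y_k(c)\,\tau^{-1}=y_k(Q_kc)$.
\end{notation}

\begin{lemma}\label{normal}
For every $f\in H'$ there are polynomials $r_1,\dots,r_N$ with $\deg r_k<\deg Q_k$ such that
\begin{equation}\label{form}
  f\in y_1(r_1)\cdots y_N(r_N)\,\tau\,G(A).
\end{equation}
They can be chosen so that the coefficients of all the $q_i$ and $r_k$ are regular functions on $H'$.
\end{lemma}

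\begin{proof}
Near its poles, write $f=(u,x,v)$ in the chart $V=U\times\Aff^l\times U^-$. Then $u\in U(A)$ and $v\in U^-(A)$. Each $x_i/q_i$ is a unit of $A$, because $x_i$ and $q_i$ both define $f^*X_i$ near the poles. Hence $f=uxv\in u\,\tau\,G(A)$.

We reduce $u$ one root at a time. The roots are ordered by height, so $U_k=y_k(\Ga)\cdots y_N(\Ga)$ is a normal subgroup of $U$, and $y_k$ identifies $\Ga$ with $U_k/U_{k+1}$. Here $U_{N+1}=\{1\}$. Start with $u_1=u$. Given $u_k\in U_k(A)$, let $a_k\in A$ be its image in $U_k/U_{k+1}$. The zeros of $Q_k$ are poles of $f$, so $A/Q_kA=\CC[t]/(Q_k)$, and we can divide with remainder:
\[
  a_k=r_k+Q_kc_k,\qquad r_k\in\CC[t],\quad\deg r_k<\deg Q_k,\quad c_k\in A .
\]
Put $u_{k+1}=y_k(-r_k)\,u_k\,y_k(r_k-a_k)$. This element lies in $U_{k+1}(A)$, and
\[
  u_k\,\tau=y_k(r_k)\,u_{k+1}\,y_k(Q_kc_k)\,\tau=y_k(r_k)\,u_{k+1}\,\tau\,y_k(c_k).
\]
Since $y_k(c_k)\in G(A)$ and $u_{N+1}=1$, we reach \eqref{form} after $N$ steps.

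Now let $f$ vary. The divisors $f^*X_i$ form a flat family over $H'$, so the coefficients of $q_i$ are regular. Put $Q=Q_1\cdots Q_N$. The universal morphism maps the subscheme $\{Q=0\}\subset H'\times\Aff^1$ into $V$, and the structure sheaf of this subscheme is free over $\mathcal O_{H'}$ on $1,t,\dots,t^{\deg Q-1}$. So $u$ modulo $Q$ has regular coefficients. The recursion for $r_k$ and $u_{k+1}$ can be run modulo $Q$, and it uses only the group law of $U$ and remainders by the monic polynomials $Q_k$. So the coefficients of the $r_k$ are regular too.
\end{proof}

By Proposition~\ref{pic}, the number of coefficients of the $q_i$ and $r_k$, apart from the leading $1$ of each $q_i$, is
\[
  m=\sum_{i=1}^l\langle\alpha_i,\eta\rangle+\sum_{k=1}^N\langle\beta_k,\eta\rangle=\langle-K_X,\eta\rangle .
\]
We have thus obtained a morphism
\[
  \Phi\colon H'\to G\times\Aff^m,\qquad f\mapsto\bigl(f(\infty);\,q_1,\dots,q_l,\,r_1,\dots,r_N\bigr),
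\]
whose target is irreducible of dimension exactly $e(X,\eta)$.

\begin{example}
Let $G=\mathrm{PGL}_2$, so that $X=\PP^3$. A morphism of degree $n$ is a matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of polynomials of degree at most $n$, taken up to a scalar. It lies in $H'$ when its determinant has degree $2n$ and is prime to $d$. Its normal form is $\left(\begin{smallmatrix}q&r\\0&1\end{smallmatrix}\right)$, where $q$ is the determinant made monic and $r\equiv b/d \pmod q$. The source and the target of $\Phi$ both have dimension $4n+3$.
\end{example}

\begin{lemma}\label{injective}
The morphism $\Phi$ is injective.
\end{lemma}

\begin{proof}
Suppose that $\Phi(f)=\Phi(g)$. Then $f$ and $g$ have the same poles, and $f^{-1}g\in G(A)$ by \eqref{form}. So the rational map $f^{-1}g$ from $\PP^1$ to $G$ is regular at these poles. It is regular at all other points, since $f$ and $g$ take values in $G$ there. As $G$ is affine, $f^{-1}g$ is constant, and its value at $\infty$ is $1$.
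\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Lemmas~\ref{nonempty} and~\ref{dense}, $H'$ is nonempty. Let $H_1$ and $H_2$ be irreducible components of $H'$. By Proposition~\ref{hom}(1), each has dimension at least $e(X,\eta)=\dim(G\times\Aff^m)$. Since $\Phi$ is injective, each dominates $G\times\Aff^m$. Their images are constructible, so they contain a common nonempty open set $\Omega$. By injectivity again, $\Phi^{-1}(\Omega)\subset H_1\cap H_2$. This set is nonempty and open in $H'$, so $H_1=H_2$.

Thus $H'$ is irreducible. By Lemma~\ref{dense} so is $H$, and hence so is its image $M^\circ_{0,0}(X,\eta)$.

Finally, a dominant injective morphism of complex varieties is birational. The group $G$ is rational, as it contains $U\times T\times U^-$ as an open subset. Therefore $H$ is rational.
\end{proof}

\end{document}
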